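\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\numberwithin{equation}{section}

\begin{document}
\title{The periods of viscosity solutions of contact Hamilton-Jacobi equations on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of periods of the non-trivial time periodic viscosity solutions of $\partial_tw+H(x,\partial_xw,w)=0$ on a closed manifold. This set was known for Hamiltonians on $\T^n$ which do not depend on $x$ and decrease strictly in the unknown. For every contact Tonelli Hamiltonian which is Lipschitz in the unknown, we characterize the periods by minimizing orbits. We prove that the sets of periods which occur are exactly the $F_\sigma$ subsets of $(0,+\infty)$ that are invariant under multiplication by positive rationals. In the decreasing case, under a gap condition, we classify all bounded entire solutions and compute the periods from the flow on the Ma\~n\'e set. The gap condition is sharp.
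\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{Background and motivation}
Let $M$ be a closed connected Riemannian manifold of dimension $n$. We ask for which $T>0$ the autonomous equation
\begin{equation}\label{E}\tag{E}
\partial_tw(x,t)+H(x,\partial_xw(x,t),w(x,t))=0,\qquad (x,t)\in M\times\R,
\end{equation}
has a $T$-periodic viscosity solution which is \emph{non-trivial}, that is, not stationary. For Hamiltonians $H(x,p,u)$ of Tonelli type in $p$, the following is known.

\begin{itemize}
\item Non-decreasing case. If $H$ does not depend on $u$ \cite{F}, or is non-decreasing and Lipschitz in $u$ \cite{SWY}, then bounded solutions converge as $t\to+\infty$. So there is no such $T$.
\item Decreasing case.
\begin{itemize}
\item On the circle, Wang, Yan and Zhao \cite{WYZ1} found solutions with periods $\mathcal T/m$, $m\geq1$, when the Aubry set is a periodic orbit of period $\mathcal T$. Xu, Yan and Zhao \cite{XYZ} replaced monotonicity by an averaged sign condition. A remark in \cite{WYZ1} gives a periodic solution on any $M$ from a periodic static curve, under the assumption that its action function oscillates for large times.
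\item On $\T^n$, Wang, Yan and Zhao \cite{WYZ2} treated $H=H(p,u)$. Let $H(0,c)=0$ and $\omega=H_p(0,c)$. Their main theorem says that the periods are exactly the numbers $|k\cdot\omega|^{-1}$ with $k\in\Q^n$ and $k\cdot\omega\neq0$. They also show that those with $k\in\Z^n$ are fundamental periods.
\end{itemize}
\item Without monotonicity, recent work on general manifolds concerns the stability and uniqueness of stationary solutions \cite{NY,RWY}.
\end{itemize}

\emph{What are the periods for a general Hamiltonian on a general manifold?} The proofs in \cite{WYZ2} use translation invariance and explicit trigonometric subsolutions, and neither is available here. We give one answer which needs no monotonicity, and an explicit one, containing the theorem of \cite{WYZ2}, which holds up to a sharp threshold.

\subsection{Assumptions and main results}
Throughout, $H:T^*M\times\R\to\R$ is of class $C^3$ and satisfies
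\begin{itemize}
\item[\bf(H1)] $H_{pp}$ is positive definite;
\item[\bf(H2)] $H(x,\cdot,u)$ is superlinear for each $(x,u)$;
\item[\bf(H3)] $|H_u|\leq\kappa$ for some $\kappa>0$.
\end{itemize}
A periodic solution on $M\times[0,+\infty)$ extends to negative times. So by a \emph{solution} we mean a continuous viscosity solution on $M\times\R$. Put
\[
\Per:=\{T>0:\ \eqref{E}\text{ has a non-trivial $T$-periodic solution}\}.
\]
Let $L(x,\dot x,u)$ be the Legendre transform of $H$. A \emph{trajectory} is a locally Lipschitz curve $(\gamma,u)$ in $M\times\R$ with $\dot u=L(\gamma,\dot\gamma,u)$ a.e. The action $h_{x,a}(y,t)$ is the least value of $u(t)$ among trajectories with $\gamma(0)=x$, $u(0)=a$, $\gamma(t)=y$. With $p=L_{\dot x}$, minimizing trajectories are orbits of the contact system
\begin{equation}\label{C}
\dot x=H_p,\qquad \dot p=-H_x-H_up,\qquad \dot u=p\cdot H_p-H .
\end{equation}
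Along an orbit $\dot H=-H_uH$, so $H$ vanishes identically or nowhere.

\begin{definition}
An orbit $(\gamma,p,u)$ of \eqref{C} on $(-\infty,0]$ is \emph{$T$-semi-static} if
\[
u(0)\leq h_{\gamma(s),u(s)}(\gamma(0),r)\qquad\text{whenever } s\leq0,\ r>0,\ s+r\in T\Z .
\]
\end{definition}

\begin{theorem}\label{thm1}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] $T\in\Per$ if and only if there is a $T$-semi-static orbit on which $H\neq0$.
\item[(2)] $\Per$ is an $F_\sigma$ set and $\Q_+\Per=\Per$. In particular, $\Per$ is empty or dense in $(0,+\infty)$. Conversely, every $F_\sigma$ set $P\subset(0,+\infty)$ with $\Q_+P=P$ is the set $\Per$ of some smooth Hamiltonian on $T^*\T^4\times\R$ satisfying (H1)--(H3).
\item[(3)] If $w$ is a solution and $t\mapsto w(\cdot,t)\in C(M)$ is Bohr almost periodic, then its frequency module is generated by reciprocals of fundamental periods of periodic solutions. Hence a non-stationary almost periodic solution exists if and only if $\Per\neq\emptyset$.
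\end{itemize}
\end{theorem}

Here $e^{2\pi i\nu t}$ has frequency $\nu$. To compute $\Per$ we turn to the decreasing case:
\begin{itemize}
\item[\bf(H4)] $H_u\leq-\delta$ for some $\delta>0$.
\end{itemize}
Then $H(x,du,u)=0$ has a unique forward weak KAM solution $u_+$. The projected \emph{Ma\~n\'e set} $\N$ is the union of the curves $\gamma:\R\to M$ for which $(\gamma,u_+\circ\gamma)$ is a trajectory. It is nonempty and compact, and these curves are the orbits of a flow $\phi_t$ on $\N$. Let $A_T(y)$ be the set of limit points of the sequence $(\phi_{-kT}y)_{k\geq0}$, and define
\[
D:=\{T>0:\ \phi_ty\notin A_T(y)\text{ for some }y\in\N\text{ and }t\in\R\}.
\]
If $u_+$ is $C^2$ near $\N$, then $\phi_t$ extends as the local flow of $X(x):=H_p(x,du_+(x),u_+(x))$. We then put
\[
\lambda(x):=-H_u(x,du_+(x),u_+(x)),\qquad \rho_t(x):=\exp\int_0^t\lambda(\phi_sx)\,ds .
\]
The gap condition is
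\begin{itemize}
\item[\bf(H5)] $u_+$ is $C^2$ near $\N$, and there is $\tau>0$ with $\|d\phi_\tau(y)\|^2<\rho_\tau(y)$ for all $y\in\N$.
\end{itemize}
In the setting of \cite{WYZ2} it holds automatically, since $u_+\equiv c$ and $\phi_t$ is a translation.

\begin{theorem}\label{thm2}
Assume (H1)--(H5). Then $\Per=D$. More precisely:
\begin{itemize}
\item[(1)] If some point of $\N$ is not negatively recurrent, then every $T>0$ is the fundamental period of a solution.
\item[(2)] Otherwise, $w\mapsto K:=\{w(\cdot,0)=u_+\}$ is a bijection from the $T$-periodic solutions onto the nonempty closed sets $K\subset\N$ with $\phi_TK=K$. Moreover, $t$ is a period of $w$ if and only if $\phi_tK=K$.
\end{itemize}
\end{theorem}

This follows from a description of the set $\E$ of all bounded solutions, in which the evolution becomes linear.

\begin{theorem}\label{thm3}
Assume (H1)--(H5). For $w\in\E$ and $y\in\N$ the limit
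\[
\ell_w(y):=\lim_{s\to-\infty}\frac{w(\phi_sy,s)-u_+(\phi_sy)}{\rho_s(y)}\in[0,+\infty]
\]
exists. The map $w\mapsto\ell_w$ is an order isomorphism from $\E$ onto the set of lower semicontinuous functions $\N\to[0,+\infty]$ with minimum $0$. It satisfies
\[
\{\ell_w=0\}=\{w(\cdot,0)=u_+\},\qquad \ell_{w(\cdot,\cdot+t)}\circ\phi_t=\rho_t\,\ell_w .
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume (H1)--(H4). In each of the following cases (H5) holds, and so $\Per=D$.
\begin{itemize}
\item[(1)] $\N$ consists of finitely many equilibria and periodic orbits, the latter with least periods $T_1,\dots,T_m$ ($m\geq0$). Then $\Per=\Q_+T_1\cup\dots\cup\Q_+T_m$.
\item[(2)] $M=\T^n$, and $H(x,du,u)=0$ has a $C^2$ solution whose characteristic flow is $C^1$-conjugate to $x\mapsto x+\omega t$. Then $\Per=\{|k\cdot\omega|^{-1}:k\in\Q^n,\ k\cdot\omega\neq0\}$, and the fundamental periods are exactly those with $k\in\Z^n$.
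\item[(3)] $M=\T^n$, $H_0(p,u)$ satisfies (H1)--(H4), $H_0(0,c)=0$, and $H$ is sufficiently $C^2$-close to $H_0$ on a fixed neighborhood of $\{p=0,u=c\}$.
\item[(4)] $H=F(x,p)-\lambda u$, where the constant $\lambda$ is sufficiently large depending on $F$.
\end{itemize}
\end{corollary}

No hyperbolicity or regularity is assumed in (1). Item (2) contains Theorems 1.1 and 1.2 of \cite{WYZ2}, as well as the converse of the latter.

One might expect $\Per=D$ under (H1)--(H4) alone. This is false, even if the inequality in (H5) is only relaxed to $\leq$.

\begin{proposition}\label{sharp}
On $\T^n$, $n\geq1$, let $H=\frac12|p|^2+\frac{1}{2\pi}p_1\sin2\pi x_1-\lambda u$ with $\lambda>0$. For all $\lambda$ we have $u_+=0$, $\N=\T^n$, the same flow $\phi_t$, and $D=(0,+\infty)$. Also $\max_\N\|d\phi_t\|^2/\rho_t=e^{(2-\lambda)t}$ for $t>0$. However,
\[
\Per=(0,+\infty)\ \text{ if }\lambda>2,\qquad \Per=\emptyset\ \text{ if }\lambda\leq2 .
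\]
\end{proposition}

\begin{remark}
Thus the flow on the Ma\~n\'e set does not determine $\Per$ in general. Without (H5) we have only the variational criterion of Theorem \ref{thm1}. We do not know whether $\Per\subset D$ always holds under (H1)--(H4).
\end{remark}

Several ideas are borrowed. Lemma \ref{env} is a space-time version of the Busemann construction in \cite{WWY4}, and extends the constructions in \cite{WYZ1,WYZ2}. The description of solutions by data at infinity is in the spirit of the max-plus Martin boundary \cite{AGW}. Lemma \ref{phase} is modeled on the asymptotic phase of a normally hyperbolic manifold \cite{HPS}. Normal hyperbolicity was used for smooth solutions of discounted equations by Agrachev \cite{A}.

Section 2 collects known facts and proves two lemmas. Theorem \ref{thm1} is proved in Section 3, Theorems \ref{thm2} and \ref{thm3} in Section 4, and Corollary \ref{cor} in Section 5. The examples in Section 6 prove Proposition \ref{sharp} and the converse in Theorem \ref{thm1}(2).

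\section{Preliminaries}
\subsection{Action functions and dominated functions}

\begin{proposition}[\cite{CCJWY,WWY1,WWY2}]\label{action}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] The minimum defining $h_{x,a}(y,t)$ is attained, and minimizers are orbits of \eqref{C}. For $t=1$ and bounded $a$, these orbits stay in a compact set. The function $h$ is locally Lipschitz in $(x,a,y,t)$ for $t>0$.
\item[(2)] $h_{x,a}(y,t+s)=\min_{x'}h_{x',h_{x,a}(x',t)}(y,s)$.
\item[(3)] A continuous $w$ is a solution if and only if $w(x,t)=\min_yh_{y,w(y,s)}(x,t-s)$ for all $x$ and all $s<t$.
\end{itemize}
\end{proposition}

The difference of two trajectories over the same curve solves a linear equation whose coefficient is an average of $L_u$. Since $|L_u|\leq\kappa$,
\begin{equation}\label{mono}
e^{-\kappa t}(b-a)\leq h_{x,b}(y,t)-h_{x,a}(y,t)\leq e^{\kappa t}(b-a),\qquad a\leq b .
\end{equation}
A continuous $f$ on $M\times\R$ is \emph{dominated} if $f(x,t)\leq h_{y,f(y,s)}(x,t-s)$ for all $x,y$ and $s<t$. Maxima and minima of compact families of dominated functions are dominated. For a dominated $f$, a trajectory $\sigma=(\gamma,u)$ and $s<t$, we have
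\begin{equation}\label{prop}
f(\gamma(s),s)\leq u(s)\ \Longrightarrow\ f(\gamma(t),t)\leq u(t),\quad\text{and likewise with $<$ on both sides.}
\end{equation}
We write $f\preceq\sigma$ if $f(\gamma(s),s)\leq u(s)$ for all $s$, and say that $\sigma$ is \emph{calibrated} by $f$ if equality holds for all $s$. Calibrated trajectories are minimizing. For a solution, concatenating minimizers gives a calibrated trajectory on $(-\infty,t]$ ending at any prescribed $(x,t)$. If a dominated $f$ is Lipschitz and independent of $t$, then along every Lipschitz curve
\begin{equation}\label{inf}
\tfrac{d}{ds}f(\gamma(s))\leq L(\gamma,\dot\gamma,f(\gamma))\quad\text{a.e.}
\end{equation}

We also use the standard support inequalities. Consider calibrated trajectories of duration $1$ with $u$ in a bounded set. Varying one endpoint gives, in a finite atlas, with a uniform $C$ and for small $k$,
\begin{equation}\label{supp}
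\begin{aligned}
f(x+k,t)&\leq f(x,t)+p\cdot k+C|k|^2&&\text{if one ends at $(x,t)$ with momentum $p$},\\
f(x+k,t)&\geq f(x,t)+p\cdot k-C|k|^2&&\text{if one starts at $(x,t)$ with momentum $p$}.
\end{aligned}
\end{equation}

Let $\Phi_t$ be the local flow of \eqref{C}. The contact form $\alpha=du-p\,dx$ takes the value $-H$ on the vector field \eqref{C}, and
\begin{equation}\label{conf}
\Phi_t^*\alpha=\exp\Big(-\int_0^tH_u\circ\Phi_s\,ds\Big)\,\alpha .
\end{equation}

\subsection{The decreasing case}

\begin{proposition}[\cite{WWY3}]\label{dec}
Assume (H1)--(H4). There is a unique dominated function $u_+=u_+(x)$ such that a calibrated trajectory on $[0,+\infty)$ starts at each point of $M$. It is Lipschitz. The viscosity solution with initial datum $\varphi\in C(M)$ is bounded for $t\geq0$ if and only if $\min(\varphi-u_+)=0$.
\end{proposition}

Let $\Lambda\subset T^*M\times\R$ be the set of initial points of these calibrated orbits. It is compact and forward invariant, and it projects onto $M$. The set $\tilde\N=\bigcap_{t\geq0}\Phi_t\Lambda$ projects onto $\N$; it is the Ma\~n\'e set of \cite{WWY4}. A $u_+$-calibrated curve on $(-\infty,t]$ can be continued by any forward calibrated curve, and the result is minimizing, hence $C^1$. So it lies in $\N$, and $\Lambda$ has exactly one point over each point of $\N$.

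Along a trajectory put
\[
z:=u-u_+(\gamma),\qquad q:=L(\gamma,\dot\gamma,u_+(\gamma))-\tfrac d{ds}u_+(\gamma),\qquad \beta:=\int_0^1L_u(\gamma,\dot\gamma,u_+(\gamma)+\theta z)\,d\theta .
\]
Then $\dot z=q+\beta z$, with $q\geq0$ and $\delta\leq\beta\leq\kappa$. If $z\geq0$ on $(-\infty,t]$, it follows that
\begin{equation}\label{decay}
z(s)\leq e^{-\delta(t-s)}z(t)\quad(s\leq t),\qquad Q(t):=\int_{-\infty}^te^{\int_r^t\beta}q(r)\,dr\leq z(t).
\end{equation}

By Proposition \ref{dec}, each $w\in\E$ has $\min(w(\cdot,t)-u_+)=0$ for all $t$. Conversely, a solution with this property lies between $u_+$ and $\max_{x,y}h_{y,u_+(y)}(x,1)$. So it belongs to $\E$, and $\E$ is uniformly bounded. Let $Z_w(t):=\{w(\cdot,t)=u_+\}$. A $w$-calibrated trajectory ending in $Z_w(t)$ has $z\equiv0$ by \eqref{decay}. Together with \eqref{prop}, this gives
\begin{equation}\label{zero}
\emptyset\neq Z_w(0)\subset\N,\qquad Z_w(t)=\phi_tZ_w(0).
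\end{equation}
By \eqref{supp}, the nonnegative function $f=w(\cdot,t)-u_+$ has uniform upper quadratic supports. Testing them in the direction opposite to the gradient gives $|df|^2\leq Cf$ a.e. Hence
\begin{equation}\label{sqrt}
\sqrt{w(\cdot,t)-u_+}\ \text{ is Lipschitz on $M$, uniformly in $w\in\E$ and $t\in\R$.}
\end{equation}

Fix a bound $R$ for the speed of all minimizers of duration at least $1$ along which $0\leq z\leq1+\sup_{w\in\E}\|w-u_+\|_\infty$. A \emph{ray} is a trajectory on an interval $(-\infty,t_0]$ with $z\geq0$ and $|\dot\gamma|\leq R$.

\subsection{Envelopes and asymptotic phase}
For a nonempty family $\Sigma$ of trajectories, each defined on an interval unbounded below, put
\[
W_\Sigma(x,t):=\inf\{h_{\gamma(s),u(s)}(x,t-s):\ (\gamma,u)\in\Sigma,\ s<t\text{ in the domain of }(\gamma,u)\}.
\]

\begin{lemma}\label{env}
Assume (H1)--(H3). If $f$ is dominated and $f\preceq\sigma$ for all $\sigma\in\Sigma$, then $f\leq W_\Sigma$. If $W_\Sigma$ is bounded below, then it is a solution, and $W_\Sigma\preceq\sigma$ for all $\sigma\in\Sigma$.
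\end{lemma}

\begin{proof}
The inequalities follow from the definitions and \eqref{mono}. The quantity $h_{\gamma(s),u(s)}(x,t-s)$ does not increase when $s$ decreases. So for $t'<t$ we may restrict the infimum to $s<t'$. Proposition \ref{action}(2) and \eqref{mono} then give
\[
W_\Sigma(x,t)=\inf_yh_{y,W_\Sigma(y,t')}(x,t-t').
\]
As $W_\Sigma(\cdot,t')$ is bounded, $W_\Sigma$ is locally Lipschitz. It is a solution by Proposition \ref{action}(3).
\end{proof}

If $\Sigma$ consists of the time translates of one trajectory $\sigma$ by $T\Z$, we write $W_{\sigma,T}$ for $W_\Sigma$. This function is $T$-periodic.

\begin{lemma}\label{phase}
Assume (H1)--(H5). There are $\eta\in(0,1)$ and $\epsilon,C>0$ such that each ray $(\gamma,u)$ has a \emph{phase} $(y,a)\in\N\times[0,+\infty)$ with the following properties.
\begin{itemize}
\item[(1)] As $s\to-\infty$, $d(\gamma(s),\phi_sy)^2=o(\rho_s(y))$ and $z(s)/\rho_s(y)\to a$.
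\item[(2)] Whenever $z(t)\leq\eta$,
\[
d(\gamma(t),\phi_ty)^2\leq C\int_{-\infty}^te^{\int_r^t(\beta-\epsilon)}q(r)\,dr,\qquad a\rho_t(y)\leq e^{C\sqrt{z(t)}}z(t).
\]
\item[(3)] If $y'\in\N$ and $\gamma(s)=\phi_sy'$ for all $s$ near $-\infty$, then $y=y'$.
\item[(4)] If $(\gamma,u')$ is a trajectory with $u'>u$, then $(u'(s)-u(s))/\rho_s(y)$ has a positive limit as $s\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $X$ and $\lambda$ from a neighborhood $O$ of $\N$ to $M$, keeping them $C^1$. We take $O$ with closure inside the set where $u_+$ is $C^2$. By (H5) and continuity, there are $\epsilon\in(0,\delta)$ and $r_0>0$ such that $O$ contains the closed $2r_0$-neighborhood of $\N$ and
\begin{equation}\label{contr}
d(\phi_\tau x,\phi_\tau x')^2\leq e^{-3\epsilon\tau}\rho_\tau(x)\,d(x,x')^2\qquad\text{if } d(x,\N)\leq r_0,\ d(x,x')\leq r_0 .
\end{equation}
The constants below do not depend on the ray or on $\eta$.

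\step{1} If $\eta$ is small, then $z(t)\leq\eta$ implies $d(\gamma(t),\N)\leq r_0$. Otherwise there are rays on $(-\infty,0]$ with $z_j(0)\to0$ and $d(\gamma_j(0),\N)>r_0$. By \eqref{decay}, $z_j\to0$ uniformly. A subsequence of $\gamma_j$ converges locally uniformly. The limit is $u_+$-calibrated, by \eqref{inf} and the lower semicontinuity of the action. So it lies in $\N$, a contradiction.

\step{2} Let $t_1$ be the largest time in the domain of the ray with $z(t_1)\leq\eta$. We work on $(-\infty,t_1]$ and put $\xi:=\dot\gamma-X(\gamma)$. On $O$, the function $v\mapsto L(x,v,u_+)-du_+\cdot v$ has the nondegenerate minimum $0$ at $v=X$, and $L_u(x,X,u_+)=\lambda$. Therefore
\begin{equation}\label{xi}
|\xi|^2\leq Cq,\qquad|\beta-\lambda(\gamma)|\leq C(|\xi|+z),\qquad\int_{-\infty}^t(|\xi|+\sqrt z)\,ds\leq C\sqrt{z(t)} .
\end{equation}
The last bound uses \eqref{decay} and the Cauchy-Schwarz inequality. Gronwall's inequality gives
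\[
d(\gamma(s+t),\phi_t\gamma(s))^2\leq C\int_s^{s+t}q\leq C\eta,\qquad0\leq t\leq\tau .
\]
Hence $\log\rho_\tau(\gamma(s))\leq\int_s^{s+\tau}\beta+C\sqrt\eta$, and we take $\eta$ so small that $C\sqrt\eta\leq\epsilon\tau$.

Fix $s_0<t_1$ and let $\Delta(s):=d(\gamma(s),\phi_{s-s_0}\gamma(s_0))^2$. Suppose $\Delta(s)\leq r_0^2$. By \eqref{contr} and the inequality $(A+B)^2\leq e^{\epsilon\tau}A^2+CB^2$,
\[
\Delta(s+\tau)\leq e^{\int_s^{s+\tau}(\beta-\epsilon)}\Delta(s)+C\int_s^{s+\tau}q .
\]
Also $\Delta(s+t)\leq C\Delta(s)+C\int_s^{s+t}q$ for $0\leq t\leq\tau$. Induction over the times $s_0+k\tau$ gives a constant $C_1$ such that
\begin{equation}\label{Delta}
\Delta(t)\leq C_1\int_{s_0}^te^{\int_r^t(\beta-\epsilon)}q(r)\,dr\leq C_1Q(t)\leq C_1\eta,\qquad s_0\leq t\leq t_1 .
\end{equation}
The induction closes once we require $C_1\eta\leq r_0^2$.

\step{3} Let $s_0\to-\infty$. A subsequence of the curves $\phi_{s-s_0}\gamma(s_0)$ converges to an orbit of $X$ which stays in $O$ for $s\leq t_1$. This orbit is $u_+$-calibrated, so it equals $\phi_sy$ for some $y\in\N$. This proves (3), and \eqref{Delta} gives the first bound in (2). In particular $d(\gamma(s),\phi_sy)^2\leq C_1Q(s)\leq C_1z(s)$. By \eqref{xi},
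\[
\int_{-\infty}^t|\beta(s)-\lambda(\phi_sy)|\,ds\leq C\sqrt{z(t)},\qquad t\leq t_1 .
\]
Put $\tilde\rho(t):=\rho_t(y)\exp\int_{-\infty}^t(\beta(s)-\lambda(\phi_sy))\,ds$. Then $(z/\tilde\rho)'=q/\tilde\rho\geq0$. So $a:=\lim_{s\to-\infty}z/\tilde\rho$ exists, and
\[
\frac{z(t)}{\tilde\rho(t)}=a+\int_{-\infty}^t\frac q{\tilde\rho}=a+\frac{Q(t)}{\tilde\rho(t)} .
\]
This gives the second bound in (2). It also gives $Q(s)=o(\rho_s(y))$, and (1) follows.

Finally, $u'-u$ solves a linear equation. Near $-\infty$ its coefficient differs from $\lambda(\phi_sy)$ by at most $C\big(|\xi|+u'-u_+(\gamma)+d(\gamma,\phi_sy)\big)$. This is integrable at $-\infty$ by \eqref{decay} and \eqref{xi}, which proves (4).
\end{proof}

\section{Proof of Theorem \ref{thm1}}
Only (H1)--(H3) are used here. Steps 1 and 2 prove (1), Steps 3 and 4 prove (3), and Step 5 proves the direct part of (2). The converse part is proved in Section \ref{real}.

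\step{1} Let $w$ be a non-trivial $T$-periodic solution. It is Lipschitz by Proposition \ref{action}. After a time translation, it is differentiable at some $(x,0)$ with $\partial_tw\neq0$. Let $(\gamma,p,u)$ be a calibrated orbit on $(-\infty,0]$ ending there. For $s\leq0$ and $r>0$ with $s+r\in T\Z$,
\[
u(0)=w(x,s+r)\leq h_{\gamma(s),u(s)}(x,r),
\]
so the orbit is $T$-semi-static. At $(x,0)$ we have $\partial_tw+\partial_xw\cdot\dot\gamma=L$ and $\partial_tw+H(x,\partial_xw,w)=0$. Thus equality holds in Fenchel's inequality. So $p(0)=\partial_xw$, and $H=-\partial_tw\neq0$ at the end of the orbit.

\step{2} Conversely, let $\sigma=(\gamma,u)$ be $T$-semi-static, and let
\[
W(x,t):=W_{\sigma,T}(x,t)=\inf\{h_{\gamma(s),u(s)}(x,r):\ s\leq0,\ r>0,\ s+r\in t+T\Z\}.
\]
Suppose $a:=h_{\gamma(s),u(s)}(x,r)\leq0$, and choose $r'\in[1,1+T]$ with $s+r+r'\in T\Z$. By Proposition \ref{action}(2) and \eqref{mono},
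\[
u(0)\leq h_{x,a}(\gamma(0),r')\leq C+e^{-\kappa(1+T)}a .
\]
So $W$ is bounded below. By Lemma \ref{env} it is a $T$-periodic solution with $W\preceq\sigma$. By assumption $W(\gamma(0),0)\geq u(0)$, so \eqref{prop} shows that $W$ calibrates $\sigma$.

Suppose that $W$ is stationary. Applying \eqref{inf} to $s\mapsto\gamma(\theta s)$ gives $\theta L(\gamma,\dot\gamma,u)\leq L(\gamma,\theta\dot\gamma,u)$ for $\theta>0$, with equality at $\theta=1$. Differentiating at $\theta=1$ gives $H=L_{\dot x}\cdot\dot\gamma-L=0$ along $\sigma$. Hence $W$ is non-trivial if $H\neq0$ on $\sigma$.

\step{3} Let $w$ be an almost periodic solution. We recall the structure of its hull, the uniform closure of its time translates \cite{LZ}. It has the form $\{w_g\}_{g\in G}$, where $G$ is a compact abelian group, $w_0=w$, and $g\mapsto w_g$ is continuous and injective. There is a continuous homomorphism $\iota:\R\to G$ with dense image and $w_{g+\iota(s)}=w_g(\cdot,\cdot+s)$. The frequency module is identified with the dual group $\widehat G$ by $\chi(\iota(t))=e^{2\pi i\nu t}$. Each $w_g$ is a solution.

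For a $w$-calibrated trajectory $\sigma=(\gamma,u)$ on an interval $(-\infty,t_0]$, put
\[
S_\sigma:=\{g\in G:\ w_g\preceq\sigma\},\qquad\Gamma_\sigma:=\{g\in G:\ S_\sigma+g\subset S_\sigma\}.
\]
The set $S_\sigma$ is compact and contains $0$. So $\Gamma_\sigma\subset S_\sigma$, and $\Gamma_\sigma$ is a nonempty closed subsemigroup of a compact group, hence a subgroup.

Suppose $g\in\Gamma_\sigma$ for every $\sigma$. Then $w_g\leq w$, since a calibrated trajectory ends at each point. For each $x$, the almost periodic function $(w-w_g)(x,\cdot)$ is nonnegative with mean zero, so it vanishes. Thus $\bigcap_\sigma\Gamma_\sigma=\{0\}$. By duality, the annihilators $\Gamma_\sigma^\perp$ generate $\widehat G$.

\step{4} Let $\chi\in\Gamma_\sigma^\perp$ have frequency $\nu\neq0$, and let $T=1/|\nu|$. We show that $W_{\sigma,T}$ is a solution with fundamental period $T$. Put
\[
f:=\min_{k\in\ker\chi}\ \max_{g\in S_\sigma}\ w_{g+k}.
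\]
This function is bounded and dominated. It is $T$-periodic because $\iota(T)\in\ker\chi$. Taking $k=0$ shows $f\preceq\sigma$. By Lemma \ref{env}, $W_{\sigma,T}$ is a solution and $f\leq W_{\sigma,T}\preceq\sigma$.

Let $t$ be a period of $W_{\sigma,T}$. Then $f(\cdot,\cdot+t)\preceq\sigma$. So the compact sets
\[
K_s:=\{k\in\ker\chi:\ w_{g+k+\iota(t)}(\gamma(s),s)\leq u(s)\text{ for all }g\in S_\sigma\},\qquad s\leq t_0,
\]
are nonempty. They are nested by \eqref{prop}, so they have a common point $k$. This means $k+\iota(t)\in\Gamma_\sigma$. Hence $\chi(\iota(t))=1$, that is, $t\in T\Z$. With Step 3 this proves (3).

\step{5} Let $T\in\Per$, and apply Step 3 to a non-trivial $T$-periodic solution. Some $\Gamma_\sigma^\perp$ contains a frequency $j/T$ with $j\geq1$, and hence $mj/T$ for all $m\geq1$. By Step 4, $T/(mj)\in\Per$. Positive integer multiples of periods are periods, so $\Q_+T\subset\Per$.

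Let $\Per_j$ be the set of $T\in[1/j,j]$ for which there is a $T$-periodic solution with $|w|\leq j$ and $\max_{0\leq t\leq j}\|w(\cdot,t)-w(\cdot,0)\|_\infty\geq1/j$. Solutions with $|w|\leq j$ are equi-Lipschitz by Proposition \ref{action}, so $\Per_j$ is compact. Thus $\Per=\bigcup_j\Per_j$ is an $F_\sigma$ set.\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
We construct $\ell_w$, and then prove injectivity and surjectivity.

\step{1} For $y\in\N$ and $b\geq0$, consider the trajectory over $s\mapsto\phi_sy$ with $z(0)=b$. It has $q=0$, so
\[
\Theta(y,b):=\lim_{s\to-\infty}\frac{z(s)}{\rho_s(y)}=b\exp\Big(-\int_{-\infty}^0(\beta(s)-\lambda(\phi_sy))\,ds\Big).
\]
For bounded $b$ the integrand is $O(be^{\delta s})$. So $\Theta$ is continuous, and $\Theta(y,b)=be^{O(b)}$ for bounded $b$. By Lemma \ref{phase}(4), it is strictly increasing in $b$.

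Since $\rho_{s+r}(y)=\rho_s(y)\rho_r(\phi_sy)$, the trajectory over the same orbit with $z(s)=b$ has the limit $\Theta(\phi_sy,b)/\rho_s(y)$. Taking $b=1$ and $s\to-\infty$ shows that $\Theta(y,\cdot)$ is unbounded. Therefore each $(y,a)\in\N\times[0,+\infty)$ is the phase of exactly one trajectory over $s\mapsto\phi_sy$, $s\in\R$. Call it $\sigma_{y,a}$, and write $z_{y,a}$ for its function $z$.

For $w\in\E$, put
\[
m_s(y):=\Theta\big(\phi_sy,\ w(\phi_sy,s)-u_+(\phi_sy)\big)/\rho_s(y).
\]
This is the value of $a$ for which $\sigma_{y,a}$ meets the graph of $w$ at time $s$. It is continuous in $y$, and nonincreasing in $s$ by \eqref{prop}. As $\Theta(y,b)=be^{O(b)}$, the limit $\ell_w(y)$ exists and equals $\sup_sm_s(y)$, whether this is finite or not. So $\ell_w$ is lower semicontinuous, and
\begin{equation}\label{char}
\ell_w(y)\leq a\iff w\preceq\sigma_{y,a}.
\end{equation}
With \eqref{zero} this gives $\{\ell_w=0\}=Z_w(0)\neq\emptyset$. The formula for time translates follows from $\rho_{s+t}(y)=\rho_t(y)\rho_s(\phi_ty)$.

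\step{2} Clearly $w'\leq w$ implies $\ell_{w'}\leq\ell_w$. For the converse, suppose $w'(x,t)>w(x,t)$. Let $(\gamma,u)$ be a $w$-calibrated ray ending at $(x,t)$, with phase $(y,a)$. By \eqref{sqrt} and Lemma \ref{phase}(1), for every $v\in\E$,
\[
\ell_v(y)=\lim_{s\to-\infty}\frac{v(\gamma(s),s)-u_+(\gamma(s))}{\rho_s(y)} .
\]
In particular $\ell_w(y)=a$. Let $(\gamma,u')$ be the trajectory with $u'(t)=w'(x,t)$. Then $u'>u$, and $w'(\gamma(s),s)\geq u'(s)$ for $s\leq t$ by \eqref{prop}. Lemma \ref{phase}(4) gives $\ell_{w'}(y)>a=\ell_w(y)$. So $\ell_{w'}\leq\ell_w$ implies $w'\leq w$, and the map is injective.

\step{3} Let $\ell$ be lower semicontinuous with minimum $0$. Put $\Sigma:=\{\sigma_{y,\ell(y)}:\ell(y)<+\infty\}$ and $w:=W_\Sigma$. By Lemma \ref{env}, $w$ is a solution, $w\geq u_+$, and $w=u_+$ along the orbit of any zero of $\ell$. So $w\in\E$, and $\ell_w\leq\ell$ by \eqref{char}.

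It remains to show that $\ell_w(y)<a<+\infty$ implies $\ell(y)\leq a$. Fix $t$ with $b:=z_{y,a}(t)\leq\eta$. For each $j\geq1$, the value $w(\phi_{t-j}y,t-j)$ lies strictly below $\sigma_{y,a}$. By the definition of $W_\Sigma$, there is a trajectory which follows some $\sigma_{y_j,\ell(y_j)}$ near $-\infty$, then follows a minimizer of duration at least $1$, and reaches $\phi_{t-j}y$ at time $t-j$ below $\sigma_{y,a}$. Continue it over $s\mapsto\phi_sy$ up to time $t$.

We obtain a ray with $z(t)\leq b$ and $q=0$ on $[t-j,t]$. Its phase is $(y_j,\ell(y_j))$, by Lemma \ref{phase}(1),(3). Lemma \ref{phase}(2) and \eqref{decay} give
\[
d(\phi_ty,\phi_ty_j)^2\leq Ce^{-\epsilon j}b,\qquad\ell(y_j)\rho_t(y_j)\leq e^{C\sqrt b}\,b .
\]
So $y_j\to y$, and lower semicontinuity yields
\[
\ell(y)\leq e^{C\sqrt{z_{y,a}(t)}}\,z_{y,a}(t)/\rho_t(y).
\]
The right-hand side tends to $a$ as $t\to-\infty$.
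\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Periodic solutions belong to $\E$. By Theorem \ref{thm3}, $t$ is a period of $w\in\E$ if and only if $\ell=\ell_w$ satisfies
\begin{equation}\label{eig}
\ell\circ\phi_t=\rho_t\,\ell .
\end{equation}

(1) Suppose that $y$ is not negatively recurrent. Its orbit is then injective and disjoint from its negative limit set, which contains $A_T(y)$. So $D=(0,+\infty)$. Given $T>0$, put
\[
\ell=0\ \text{ on }A_T(y),\qquad\ell(\phi_{kT}y)=\rho_{kT}(y)\ \ (k\in\Z),\qquad\ell=+\infty\ \text{ elsewhere.}
\]
Each set $\{\ell\leq a\}$ with $0<a<+\infty$ has the form $A_T(y)\cup\{\phi_{kT}y:k\leq k_0\}$, which is closed. So $\ell$ is lower semicontinuous. It satisfies \eqref{eig} for $t\in T\Z$. It does so for no other $t$, since $\phi_t$ must preserve $\{0<\ell<+\infty\}$. The corresponding solution has fundamental period $T$.

(2) Suppose that all points are negatively recurrent. We recall the classical argument that $y\in A_T(y)$. The set $J=\{t:\phi_ty\in A_T(y)\}$ is closed and invariant under $T\Z$. It is nonempty: reduce modulo $T$ a sequence of times $t_j\to+\infty$ with $\phi_{-t_j}y\to y$. It is a semigroup, because $t\in J$ implies $\phi_tA_T(y)=A_T(\phi_ty)\subset A_T(y)$. So $J/T\Z$ is a subgroup of $\R/T\Z$, and $0\in J$.

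If \eqref{eig} holds for $t=T$ and $\ell(y)<+\infty$, then $\ell(\phi_{-kT}y)\to0$. Lower semicontinuity gives $\ell(y)=0$. So the $T$-periodic solutions correspond exactly to the functions equal to $0$ on a nonempty closed set $K=\phi_TK$ and to $+\infty$ elsewhere. For these, \eqref{eig} means $\phi_tK=K$.

Finally, if such a $K$ contains $y$ but not $\phi_ty$, then $T\in D$, since $A_T(y)\subset K$. Conversely, if $\phi_ty\notin A_T(y)$, then $K=A_T(y)$ is invariant under $\phi_T$ but not under $\phi_t$. Hence $\Per=D$.
\end{proof}

\section{Proof of Corollary \ref{cor}}
Since $\rho_t\geq e^{\delta t}$ for $t\geq0$, the inequality in (H5) holds whenever $\max_\N\|d\phi_t\|$ grows subexponentially.

\medskip\noindent{\bf Case (1).} The formula for $D$ is immediate, so we only prove (H5). Let $\Gamma$ be one of the orbits, and let $\tilde\Gamma\subset\Lambda$ be its lift. Points of $\Lambda$ over points near $\Gamma$ are near $\tilde\Gamma$, because $\Lambda$ is compact and has one point over each point of $\Gamma$.

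Their forward orbits also stay near $\tilde\Gamma$. Otherwise, take a small compact neighborhood $O$ of $\Gamma$ with $O\cap\N=\Gamma$, and points $\zeta_j\in\Lambda$ tending to $\tilde\Gamma$ such that $\Phi_{t_j}\zeta_j$ lies over $\partial O$ for some $t_j>0$. Then $t_j\to+\infty$, so a limit point of $\Phi_{t_j}\zeta_j$ belongs to $\tilde\N$. This is impossible.

By the center-stable manifold theorem \cite{K}, all forward orbits staying near $\tilde\Gamma$ lie in a $C^1$ manifold $V\supset\tilde\Gamma$. Its tangent space $E_\zeta$ at $\zeta\in\tilde\Gamma$ is the sum of the generalized eigenspaces for the multipliers of modulus at most $1$. (At an equilibrium, use the time-one map.) So $d\Phi_t$ grows subexponentially on $E_\zeta$. The factor in \eqref{conf} grows exponentially. Hence $\alpha$ vanishes on $E_\zeta$, and then so does $d\alpha$. Therefore $\dim E_\zeta\leq n$.

Let $\zeta=(x,p,u)\in\tilde\Gamma$, and let $(x',p',u')\in\Lambda$ with $x'$ near $x$. For $u_+$, both inequalities \eqref{supp} hold at $x$, and the second holds at $x'$. Taking $|k|=|x'-x|$ gives $(p'-p)\cdot k\leq C|x'-x|^2$. So $|p'-p|\leq C|x'-x|$. Thus over each point $x+sv$ there is a point of $V$ at distance $O(s)$ from $\zeta$. Letting $s\to0$, we see that $E_\zeta$ projects onto $T_xM$.

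Consequently $V$ is, near $\tilde\Gamma$, a $C^1$ graph $\{(x,P(x),U(x))\}$, and it coincides there with $\Lambda$. So $u_+=U$, and $du_+=P$ by \eqref{supp}. Hence $u_+$ is $C^2$ near $\Gamma$. Along $\Gamma$, the map $d\phi_t$ is conjugate to $d\Phi_t|_{E_\zeta}$ and grows subexponentially. This proves (H5).

\medskip\noindent{\bf Case (2).} A $C^2$ solution is dominated and calibrates its characteristics. So it equals $u_+$, and $\N=\T^n$. As $d\phi_t$ is bounded, (H5) holds, and Theorem \ref{thm2}(2) applies. We may assume $\phi_tx=x+\omega t$.

Given a nonempty closed set $K$, let $B\subset\Z^n$ be the annihilator of the closed group $\{v:K+v=K\}$. Then $\phi_tK=K$ if and only if $t\,k\cdot\omega\in\Z$ for all $k\in B$. If these $t$ form the group $T\Z$, then $\{k\cdot\omega:k\in B\}=T^{-1}\Z$. So $T=|k\cdot\omega|^{-1}$ for some $k\in\Z^n$. Conversely, as in \cite{WYZ2}, the set $K=\{x:k\cdot x\in\Z\}$ gives this fundamental period. The set $\Per$ consists of the positive integer multiples of the fundamental periods.

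\medskip\noindent{\bf Cases (3) and (4).} For $H_0$, the torus $\{p=0,u=c\}$ is invariant and carries a translation flow. Its normal directions expand at the rate $-H_u(0,c)>0$, computed for $H_0$. So it is normally hyperbolic. In case (4), the field \eqref{C} divided by $\lambda$ converges in $C^1_{\rm loc}$ to $(0,p,u)$ as $\lambda\to+\infty$, and $\{p=0,u=0\}$ is normally hyperbolic for this limit.

Compact normally hyperbolic manifolds persist, and move little in $C^1$, under $C^1$-small perturbations \cite{HPS}. So in both cases \eqref{C} has an invariant $C^1$ graph $\{(x,P(x),U(x)):x\in M\}$ which is $C^1$-close to the unperturbed one. Define $X,\phi_t,\rho_t$ using this graph. The derivative $\nabla X$ is small in case (3), and bounded independently of $\lambda$ in case (4). So $2\|\nabla X\|_\infty<\min(-H_u)$ on the graph, and $\|d\phi_t\|^2<\rho_t$ for $t>0$.

By \eqref{conf}, the form $\vartheta=dU-P$ satisfies $\phi_t^*\vartheta=\rho_t\vartheta$. Hence $|\vartheta|\leq\rho_t^{-1/2}\|\vartheta\|_\infty\to0$. So $P=dU$, and $H=-\vartheta(X)=0$ on the graph. Thus $U$ is a $C^2$ solution, $u_+=U$, and (H5) holds with $\N=M$.\qed

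\section{Examples}
We use the discounted version of Ma\~n\'e's Hamiltonian of a smooth vector field $X$, which also appears in \cite{WWY4}:
\begin{equation}\label{mane}
H=\tfrac12|p|^2+p\cdot X(x)-\lambda u,\qquad L=\tfrac12|\dot x-X(x)|^2+\lambda u,\qquad\lambda>0 .
\end{equation}
Here $u_+=0$, $\N=M$, $\phi_t$ is the flow of $X$, and $\rho_t=e^{\lambda t}$. Every solution $w$ and Lipschitz curve $\gamma$ satisfy
\begin{equation}\label{dp}
w(\gamma(t),t)\leq e^{\lambda(t-s)}w(\gamma(s),s)+\frac12\int_s^te^{\lambda(t-r)}|\xi(r)|^2dr,\qquad\xi:=\dot\gamma-X(\gamma).
\end{equation}

\subsection{The gap condition is sharp}
\begin{proof}[Proof of Proposition \ref{sharp}]
Write $x=(x_1,x')$. The field $X=(\frac1{2\pi}\sin2\pi x_1,0)$ has $\max\|d\phi_t\|=e^t$ for $t\geq0$. Points with $x_1\notin\{0,\frac12\}$ are not negatively recurrent. So $D=(0,+\infty)$, and Theorem \ref{thm2} settles the case $\lambda>2$.

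Let $\lambda\leq2$, let $w$ be a $T$-periodic solution, and put $Z=Z_w(0)$. By \eqref{zero}, $\phi_TZ=Z$. Suppose that $Z$ contains a point $(x_1,x')$ with $x_1\neq\frac12$. Then it contains the backward limit $(0,x')$, so $w(0,x',s)=0$ for all $s$. In the coordinate $y=\tan\pi x_1$ the flow is $\dot y=y$. For $c\in\R$, the curve $y(s)=ce^s(1+s/N)$, $s\in[-N,0]$, with $x'$ fixed, has $|\xi(s)|\leq|c|e^s/N$. By \eqref{dp}, the value of $w$ at its endpoint is at most
\begin{equation}\label{free}
\frac{c^2}{2N^2}\int_{-N}^0e^{(2-\lambda)s}ds\leq\frac{c^2}{2N}.
\end{equation}
Letting $N\to\infty$ gives $\T\times\{x'\}\subset Z$. So $Z$ is a union of such circles and of equilibria $(\frac12,x')$. In particular $Z_w(t)=Z$ for all $t$.

Let $\gamma$ be a $w$-calibrated curve on $(-\infty,t]$ ending at a given point $x$. By \eqref{decay},
\[
\frac12\int_{-\infty}^te^{\lambda(t-r)}|\xi|^2dr\leq w(x,t),\qquad\text{so}\qquad\int_{-\infty}^s|\xi|\,dr=o(e^{\lambda s/2}).
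\]
Hence the last $n-1$ coordinates of $\gamma(s)$ converge to some $y'$ at the rate $o(e^{\lambda s/2})$. Since $w(\gamma(s),s)\to0$, all limit points of $\gamma$ lie in $Z$. If $\T\times\{y'\}\not\subset Z$, it follows that $\gamma(s)\to(\frac12,y')\in Z$. In that case $\frac d{ds}|\gamma_1-\frac12|\leq|\xi|$ near $-\infty$, because $X$ points towards $x_1=\frac12$. In both cases $d(\gamma(s),Z)=o(e^{\lambda s/2})$.

By \eqref{sqrt}, each time translate $w'$ of $w$ therefore satisfies $w'(\gamma(s),s)=o(e^{\lambda s})$. Applying \eqref{dp} to $w'$ and letting $s\to-\infty$ gives $w'(x,t)\leq w(x,t)$. This holds for all translates, so $w$ is stationary.
\end{proof}

\begin{remark}
Periodic orbits in $\N$ do not suffice for periodic solutions either. Let $X$ generate the geodesic flow of a closed hyperbolic surface, and let $\psi_c$ be the expanding horocycle flow, of unit speed. For $w\in\E$ and $y\in Z_w(0)$, the curve $\phi_s(\psi_{c(1+s/N)}y)$ has $|\xi|=|c|e^s/N$. If $\lambda\leq2$, then \eqref{free} shows that $Z_w(0)$ contains the horocycle of $y$. This horocycle is dense \cite{H}. So $0$ is the only bounded solution, although periodic orbits are dense in $\N$. If $\lambda>2$, every $T>0$ is a fundamental period by Theorem \ref{thm2}(1).
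\end{remark}

\subsection{Prescribing the set of periods}\label{real}
We prove the converse in Theorem \ref{thm1}(2). Let $P=\Q_+P$ be an $F_\sigma$ subset of $(0,+\infty)$. For large $\lambda$, the Hamiltonian \eqref{mane} satisfies (H1)--(H5). By Theorem \ref{thm2}, it suffices to find a smooth flow on $\T^4$ with $D=P$.

\step{1} There is a compact set $B\subset(0,+\infty)$ with $P=\Q_+B$. If $P=\emptyset$, take $B=\emptyset$. Otherwise fix $b_0\in P$. By subdividing, write $P=\bigcup_{j\geq1}B_j$ with $B_j$ compact and nonempty and $\max B_j/\min B_j\to1$. Choose $q_j\in\Q_+$ with $q_jB_j\to\{b_0\}$, and put $B=\{b_0\}\cup\bigcup_jq_jB_j$.

\step{2} We use a Liouville time change, a classical device of Kolmogorov and Shklover. Let $\omega=(1,\omega_2,\omega_3)$ be rationally independent, with $\omega_2$ a Liouville number. Choose distinct $k^j=(k^j_1,k^j_2,0)\in\Z^3$ with $k_2^j\geq2$ and $|k^j\cdot\omega|\leq|k^j|^{-j}$. For a large constant $c$, the function
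\[
\varphi(x):=c+\sum_{j\geq1}|k^j\cdot\omega|^{1/2}\cos(2\pi k^j\cdot x)
\]
is smooth and positive on $\T^3$. The flow $Y_t$ of $Y:=\omega/\varphi$ is minimal, and it commutes with the rotations $R_\theta$ of the coordinate $x_3$.

We claim that every continuous $F:\T^3\to\mathbb S^1$ with $F\circ Y_t=e^{2\pi i\nu t}F$ is constant. Write $F=e^{2\pi i(m\cdot x+g(x))}$ with $m\in\Z^3$ and $g$ continuous. Then
\[
s\,m\cdot\omega+g(x+s\omega)-g(x)=\nu\int_0^s\varphi(x+r\omega)\,dr .
\]
So $2\pi i(k^j\cdot\omega)\hat g(k^j)=\nu\hat\varphi(k^j)$. As $\hat g$ is bounded, this forces $\nu=0$, and minimality proves the claim.

It follows that $Y_t\circ R_\theta$ is minimal for all $t\neq0$ and all $\theta$. Indeed, suppose that it has a proper minimal set $K$. The stabilizer $S$ of $K$ in the acting group $\R\times\T$ is closed, proper and cocompact. Any two translates of $K$ are equal or disjoint. Their union is closed and invariant, so it is $\T^3$. Sending a point to the translate containing it defines a surjection $\T^3\to(\R\times\T)/S$, which has a closed graph and so is continuous. Composing it with a nontrivial character contradicts the claim.

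\step{3} Choose a smooth $b:\T\to(0,+\infty)$ whose range contains $B$, and a smooth $f:\T\to\R$ with zero set $b^{-1}(B)$. On $\T^4$ let
\[
X:=f(x_4)\,Y+b(x_4)^{-1}\partial_{x_3}.
\]
Each torus $\{x_4=\text{const}\}$ is invariant. If $f(x_4)\neq0$, then every $\phi_T$ with $T>0$ is minimal on it by Step 2, so it contributes nothing to $D$. If $f(x_4)=0$, then all its orbits have least period $b(x_4)$, so it contributes $\Q_+b(x_4)$. Hence $D=\Q_+B=P$.\qed

\begin{thebibliography}{99}
\bibitem{A} A. Agrachev, Invariant Lagrange submanifolds of dissipative systems, arXiv:0912.2248.
\bibitem{AGW} M. Akian, S. Gaubert, C. Walsh, The max-plus Martin boundary, Doc. Math. 14 (2009), 195--240.
\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang, J. Yan, Herglotz' variational principle and Lax-Oleinik evolution, J. Math. Pures Appl. 141 (2020), 99--136.
\bibitem{F} A. Fathi, Sur la convergence du semi-groupe de Lax-Oleinik, C. R. Acad. Sci. Paris S\'er. I 327 (1998), 267--270.
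\bibitem{H} G. A. Hedlund, Fuchsian groups and transitive horocycles, Duke Math. J. 2 (1936), 530--542.
\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{K} A. Kelley, The stable, center-stable, center, center-unstable, unstable manifolds, J. Differential Equations 3 (1967), 546--570.
\bibitem{LZ} B. M. Levitan, V. V. Zhikov, Almost Periodic Functions and Differential Equations, Cambridge Univ. Press, 1982.
\bibitem{NY} P. Ni, J. Yan, A PDE formulation of Lyapunov stability for contact-type Hamilton-Jacobi equations, arXiv:2604.24329.
\bibitem{RWY} Y. Ruan, K. Wang, J. Yan, Lyapunov stability and uniqueness problems for Hamilton-Jacobi equations without monotonicity, arXiv:2501.08556.
\bibitem{SWY} X. Su, L. Wang, J. Yan, Weak KAM theory for Hamilton-Jacobi equations depending on unknown functions, Discrete Contin. Dyn. Syst. 36 (2016), 6487--6522.
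\bibitem{WWY1} K. Wang, L. Wang, J. Yan, Implicit variational principle for contact Hamiltonian systems, Nonlinearity 30 (2017), 492--515.
\bibitem{WWY2} K. Wang, L. Wang, J. Yan, Variational principle for contact Hamiltonian systems and its applications, J. Math. Pures Appl. 123 (2019), 167--200.
\bibitem{WWY3} K. Wang, L. Wang, J. Yan, Weak KAM solutions of Hamilton-Jacobi equations with decreasing dependence on unknown functions, J. Differential Equations 286 (2021), 411--432.
\bibitem{WWY4} K. Wang, L. Wang, J. Yan, Aubry-Mather theory for contact Hamiltonian systems II, arXiv:2107.07088.
\bibitem{WYZ1} K. Wang, J. Yan, K. Zhao, Time periodic solutions of Hamilton-Jacobi equations with autonomous Hamiltonian on the circle, J. Math. Pures Appl. 171 (2023), 122--141; arXiv:2112.14896.
\bibitem{WYZ2} K. Wang, J. Yan, K. Zhao, Time periodic and almost periodic viscosity solutions of contact Hamilton-Jacobi equations on $\T^n$, arXiv:2310.13903.
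\bibitem{XYZ} Y. Xu, J. Yan, K. Zhao, Stability of solutions to contact Hamilton-Jacobi equation on the circle, arXiv:2401.14679.
\end{thebibliography}

\end{document}
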